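\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathrm{W}}
\newcommand{\Wc}{\mathrm{W}_{\#}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\flap}[1]{\langle #1\rangle}

\title{The Number of First Order Variables\\
Needed to Define a Graph\\ with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\W(G)$ be the least number of variables in a first order sentence
that defines a graph $G$ up to isomorphism, and let $\Wc(G)$ be the same
number when counting quantifiers are allowed. Let $s(G)$ be the largest
number of isomorphic components attached in the same way to one vertex
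set of $G$. We prove that, if $G$ has no minor $K_h$, then
$\W(G)=s(G)+1$, unless both sides are bounded by a constant depending on
$h$. As a consequence, least fixed point logic without counting defines a
linear order, and captures polynomial time, on asymmetric graphs with an
excluded minor.

Both results come from a theorem on the elimination of counting. If $G$
contains no subdivision of $K_h$, then $\W(G)$ equals
$\max\{s(G)+1,\Wc(G)\}$ up to an additive constant. Among classes closed
under subgraphs and subdivisions, only those with an excluded
subdivision have this property.
\end{abstract}

\section{Introduction}

A first order sentence about adjacency and equality \emph{defines} a
finite graph $G$ if its finite models are exactly the graphs isomorphic
to $G$. The \emph{width} $\W(G)$ is the least number of variables in a
defining sentence, and the \emph{depth} $\D(G)$ is the least quantifier
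rank of such a sentence. Always $\W(G)\le\D(G)$. If we admit the counting
quantifiers $\exists^{\ge m}$, the least number of variables is the
\emph{counting width} $\Wc(G)$. It is essentially the Weisfeiler-Leman
dimension of $G$ plus one \cite{CFI}.

A theorem of Grohe \cite{Gro12,Gro17} says that $\Wc(G)$ is bounded on
every class of graphs with an excluded minor. Without counting this
already fails for stars, since $\W(K_{1,s})=s+1$ for $s\ge2$. The leaves
of a star are the simplest instance of what Verbitsky \cite{Ver05} calls
\emph{similar flaps}: components $F_1,F_2$ of $G\setminus X$ such that
the identity on $X$ extends to an isomorphism from $G[X\cup F_1]$ to
$G[X\cup F_2]$. Let $s(G)$ be the maximum number of pairwise similar
flaps, taken over all $X$. It is easy to see that $\W(G)>s(G)$.

Verbitsky keeps the number of similar flaps small by restricting the
degrees. Using separators, he proves $\D(G)=O(\sqrt n)$ for connected
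$n$-vertex graphs with an excluded minor and of degree
$O(\sqrt n/\log n)$. Our subject is the question behind this restriction:
are similar flaps the only thing that first order logic cannot count in
such graphs? The counting quantifiers in Grohe's definitions range over
large sets of pairwise non-automorphic vertices, so an affirmative answer
cannot be read off from his theorem.

We prove that the answer is affirmative, in an exact form. For every $h$
there is a constant $c(h)$ such that every graph with no minor $K_h$
satisfies
\begin{equation}\label{eq:minor}
s(G)+1\;\le\;\W(G)\;\le\;\max\{s(G)+1,\;c(h)\}.
\end{equation}
Nothing is assumed about degrees or connectivity. Thus a class with an
excluded minor has bounded width if and only if $s(G)$ is bounded on it.

An asymmetric graph has $s(G)=1$. We deduce from (\ref{eq:minor}) that
least fixed point logic, with no counting and no built-in order, defines
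a linear order on asymmetric graphs with an excluded minor. Hence it
expresses all their polynomial time properties. For asymmetric structures
in general no such order is definable, as Gurevich and Shelah \cite{GSh}
showed.

The upper bound in (\ref{eq:minor}) combines Grohe's theorem with our
main result, which concerns a much wider class. If $G$ contains no
subdivision of $K_h$, then
\begin{equation}\label{eq:main}
\max\{s(G)+1,\,\Wc(G)\}\;\le\;\W(G)\;\le\;
\max\{s(G)+1,\,\Wc(G)+O(h^{18})\}.
\end{equation}
This class includes graphs of bounded degree, where $\Wc(G)$ can be
linear in $n$ \cite{CFI}. Pikhurko and Verbitsky \cite{PVe} ask where
counting quantifiers are really needed and, specifically, whether
$\W(G)=O(\Wc(G)\log n)$ for asymmetric $G$. For graphs with an excluded
subdivision, (\ref{eq:main}) answers the general question, and it answers
the specific one with an additive constant in place of the logarithmic
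factor. We also show that (\ref{eq:main}) does not extend to classes of
bounded expansion.

The proof of (\ref{eq:main}) uses no structure theory of graph minors. We
consider definable partitions of $G$ into connected blocks inside which
the non-counting pebble game already preserves all cardinalities. Blocks
can be merged along edges whose multiplicities are known at both ends,
and, crucially, a merge costs no pebbles. When no merge is possible, a
density argument shows that the most numerous kind of block hangs on
small separators. These blocks come in classes of similar flaps, and
$s(G)+1$ pebbles suffice to count them and merge once more.

Our sharp results concern the width. For the depth of graphs with an
excluded minor we obtain only $s(G)<\D(G)\le s(G)+O(\sqrt n)$. This frees
Verbitsky's bound from its assumptions on degree and connectivity, but we
do not claim that the term $\sqrt n$ is optimal.

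{\bf Related work.}
Immerman and Kozen \cite{IKo} bound the number of variables for trees in
terms of the degree. For 3-connected planar graphs, Grohe \cite{Gro98}
shows that fixed point logic captures polynomial time without counting,
and Verbitsky \cite{Ver07} proves that these graphs have bounded width
and logarithmic depth. Those arguments rest on the uniqueness of the
embedding. With counting, four variables suffice for all planar graphs
\cite{KPS}, and by a recent preprint so do three \cite{GMRV}. Pikhurko,
Veith, and Verbitsky \cite{PVV} show that $\D(G)$ can exceed $n/2+O(1)$
only because of a large set of twin vertices. Graphs with an excluded
subdivision were decomposed by Grohe and Marx \cite{GMa}. Our analysis of
the most numerous blocks is close in spirit to the closure lemmas of
Grohe, Neuen, and Wiebking \cite{GNW} and of Neuen \cite{Neu}. Those
lemmas start from colorings made regular by counting, whereas here this
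regularity is what has to be proved.

Section \ref{s:prel} fixes the terminology. Section \ref{s:flaps}
contains three lemmas on flaps. In Section \ref{s:tame} we prove
(\ref{eq:main}), and in Section \ref{s:minor} we apply it to graphs with
an excluded minor. Section \ref{s:limit} shows that excluding a
subdivision is necessary.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs}

Graphs are finite and nonempty, and their vertices may carry colors,
which isomorphisms must preserve. The subgraph induced on
$X\subseteq V(G)$ is $G[X]$. By $\Gamma(X)$ we denote the set of vertices
outside $X$ that have a neighbor in $X$. A vertex set is \emph{connected}
if it is nonempty and induces a connected subgraph. The vertex sets of
the components of $G\setminus X$ are the \emph{$X$-flaps}. Every
connected set $F$ is a $\Gamma(F)$-flap, and we also call it simply a
\emph{flap}. Distinct flaps with the same neighborhood are disjoint and
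non-adjacent.

\begin{definition}
For a flap $F$, let $\flap F$ be the graph $G[F]$ with one new color for
each $x\in\Gamma(F)$, given to the neighbors of $x$ in $F$. Flaps $F_1$
and $F_2$ are \emph{similar} if $\Gamma(F_1)=\Gamma(F_2)$ and
$\flap{F_1}\cong\flap{F_2}$. The size of a largest similarity class is
$s(G)$.
\end{definition}

Two similar flaps can be exchanged by an automorphism that fixes all
other vertices. We need one result of extremal graph theory.

\begin{proposition}[\cite{BTh,KSz}]\label{prop:dense}
For $h\ge2$ there is an integer $g=g(h)$, with $h\le g=O(h^2)$, such that
every graph of average degree at least $g$ contains a subdivision
of~$K_h$.
\end{proposition}

Consequently, if $G$ contains no subdivision of $K_h$ and contains a
subdivision of a graph $H$, then $H$ has average degree less than $g$.

\subsection{Logic and games}

In the \emph{$K$-pebble game} on graphs $G$ and $G'$ there are $K$ pairs
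of pebbles. In each round Spoiler picks up a pair and puts one of its
pebbles on a vertex of either graph, and Duplicator puts the other pebble
on a vertex of the other graph. Duplicator wins if she can keep the
pebbled vertices a partial isomorphism forever.

In the \emph{bijective $k$-pebble game}, after Spoiler has picked up a
pair, Duplicator presents a bijection $f:V(G)\to V(G')$. Spoiler then
puts the pebbles on a vertex $v$ of his choice and on $f(v)$. The winning
condition is the same. We write $G\sim_k G'$ if Duplicator wins this
game. The following facts are standard; see \cite{DLW,Hel,Ott}.

\begin{proposition}\label{prop:games}
$\W(G)\le K$ if and only if Duplicator wins the $K$-pebble game on $G$
and $G'$ only for $G'\cong G$. Likewise, $\Wc(G)\le k$ if and only if
$G\sim_kG'$ implies $G'\cong G$.
\end{proposition}

\begin{proposition}\label{prop:lower}
$\W(G)\ge s(G)+1$ for every graph $G$.
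\end{proposition}

\begin{proof}
Take $s=s(G)$ similar flaps and obtain $G'$ by adding one more. With $s$
pebbles, Duplicator copies Spoiler's moves outside these flaps and keeps
a matching between the occupied flaps of $G$ and of $G'$. When a pair is
picked up, at most $s-1$ flaps are occupied on each side, so the matching
can always be extended.
\end{proof}

\section{Flaps in graphs with an excluded subdivision}\label{s:flaps}

In this section and the next, $G$ is a graph with no subdivision of
$K_h$. We set
$$
t=8g^3\qquad\text{and}\qquad k=\Wc(G)+1 .
$$
We cannot contract connected sets of $G$ without risking a subdivision of
$K_h$. Nevertheless, their incidences with single vertices are sparse.

\begin{lemma}\label{lem:inc}
Let $H\subseteq V(G)$, and let $\mathcal B$ be a nonempty family of
disjoint connected sets. Put $M=\max\{|H|,|\mathcal B|\}$. Then there are
fewer than $tM$ pairs $(B,v)$ with $B\in\mathcal B$ and
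$v\in H\cap\Gamma(B)$.
\end{lemma}

\begin{proof}
Discard each member of $\mathcal B$ independently with probability $1/2$,
and remove from $H$ the vertices of the remaining members. Every pair
survives with probability at least $1/4$. It therefore suffices to prove
the bound $2g^3M$ when $H$ is disjoint from all members of $\mathcal B$.

For each pair $(B,v)$ fix one edge from $B$ to $v$ and call it a
\emph{leg}. In each $B$ fix a rooted spanning tree. As long as what
remains of the tree carries at least $g$ legs, take a deepest vertex $z$
whose remaining subtree carries at least $g$ legs, and cut this subtree
off as a \emph{piece} with root $z$. Fewer than $gM$ legs belong to no
piece. The legs of one piece end at distinct vertices of $H$. Call a
piece \emph{small} if it has fewer than $g^2$ legs, and \emph{large}
otherwise.

Go through the small pieces one by one. In each of them join two of its
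neighbors in $H$, not joined so far, by a path through the piece. This is
always possible, since otherwise the earlier paths would form a
subdivision of $K_g$. We obtain a subdivision of a graph on $H$. So there
are at most $gM/2$ small pieces, and they carry at most $g^3M/2$ legs.

In a large piece with root $z$, divide the legs into groups. Each leg at
$z$ forms a group, and so do the legs in the subtree of any one child of
$z$, if there are any. Groups have fewer than $g$ legs, so there are at
least $g$ groups. Choosing one leg from each group gives paths from $z$
to $H$ that meet only in $z$. Suppose that there are $P$ large pieces
with $R$ groups in total. Then $R\ge gP$, and $G$ contains a subdivision
of a graph with $P+|H|$ vertices and $R$ edges. Hence
$R\le g(P+|H|)/2\le R/2+gM/2$, that is, $R\le gM$. The large pieces
therefore carry at most $g^2M$ legs.

Altogether there are fewer than $(g+g^3/2+g^2)M\le2g^3M$ legs.
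\end{proof}

\begin{lemma}\label{lem:hub}
Let $\mathcal B$ be a family of disjoint connected sets, each with fewer
than $t$ neighbors. Suppose that $H=\bigcup_{B\in\mathcal B}\Gamma(B)$ is
nonempty and disjoint from all members of $\mathcal B$. For $v\in H$ put
$$
X(v)=\bigcup\{\Gamma(B): B\in\mathcal B,\ v\in\Gamma(B)\}.
$$
Then $|X(v)|\le t^3$ for some $v\in H$.
\end{lemma}

\begin{proof}
Go through $\mathcal B$. Whenever $\Gamma(B)$ contains two vertices not
joined so far, join them by a path through $B$ and call $B$ \emph{used}.
Fewer than $g|H|/2$ sets get used. Any two vertices that lie in a common
$\Gamma(B)$ lie in the neighborhood of a used set. So there are at most
$gt^2|H|/4$ such pairs, and some $v$ has $|X(v)|\le 1+gt^2/2\le t^3$.
\end{proof}

The games will give us flaps that are equivalent in counting logic. We
need them to be isomorphic, although we assume definability only of $G$
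as a whole. The next lemma bridges this gap.

\begin{definition}
Flaps $F_1,F_2$ are \emph{$k$-similar} if $\Gamma(F_1)=\Gamma(F_2)$ and
$\flap{F_1}\sim_k\flap{F_2}$. A \emph{bundle} is a $k$-similarity class
that has more than $t$ members, and whose common neighborhood has fewer
than $t$ vertices. The members of a bundle have the same number of
vertices, which we call the \emph{order} of the bundle.
\end{definition}

\begin{lemma}\label{lem:bundle}
The members of any bundle of $G$ are pairwise similar.
\end{lemma}

\begin{proof}
Fix an order $m$. We first show that distinct members $E$ and $F$ of
bundles of order $m$ are disjoint and non-adjacent. Otherwise $E$
contains a vertex $x\in\Gamma(F)$, because $E$ is connected and is not
contained in $F$. The bundle of $F$ has more than $t$ disjoint members,
so one of them, $F^*$, misses $\Gamma(E)$. Since $F^*$ is connected and
adjacent to $x$, it lies in $E\setminus\{x\}$. This contradicts
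$|F^*|=|E|$.

Choose a representative $F_0$ of each bundle of order $m$. Replace every
member of that bundle by a copy of $F_0$, attached to the common
neighborhood in the same way as $F_0$. By the previous paragraph these
replacements do not interfere with one another. Call the result $G_1$.

Duplicator wins the bijective $k$-pebble game on $G$ and $G_1$. She uses
the identity outside the replaced sets, and on each replaced set $F$ she
uses her strategy for $\flap F\sim_k\flap{F_0}$. Since $k\ge\Wc(G)$, we
get $G_1\cong G$.

The inserted copies are members of bundles of order $m$ in $G_1$. There
are as many copies as there are such members in $G$. As $G_1\cong G$,
the graph $G_1$ has no other such members. Two copies are $k$-similar
only if they come from the same bundle of $G$, and then they are similar.
So the lemma holds for the bundles of order $m$ in $G_1$, and hence
in~$G$.
\end{proof}

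\section{Counting in the game without counting}\label{s:tame}

Set
$$
r=k+t\qquad\text{and}\qquad K=\max\{s(G)+1,\;k+2t^3\}.
$$
Let $G'$ be a graph, disjoint from $G$, such that Duplicator wins the
$K$-pebble game on $G$ and $G'$. Our aim is to prove $G\sim_kG'$.

A \emph{tuple} is a sequence of at most $K$ vertices, all from $G$ or all
from $G'$. We write $\bar a\equiv\bar a'$ if Duplicator wins the
$K$-pebble game from the position $(\bar a,\bar a')$. The game is played
on the graphs containing the two tuples, which may be the same graph. The
equivalence classes are called \emph{types}. We use the following
properties.
\begin{enumerate}
\item If $\bar a\equiv\bar a'$, then $\bar a\mapsto\bar a'$ is a partial
isomorphism. Equivalence is preserved when entries are dropped, permuted,
or repeated in the same way on both sides.
\item If $\bar a\equiv\bar a'$ and $|\bar a|<K$, then for every $u$ there
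is a $u'$ with $\bar au\equiv\bar a'u'$. In particular, every type occurs
in both $G$ and $G'$.
\item Automorphisms preserve types.
\end{enumerate}
A property of tuples is \emph{definable} if it depends only on the type.
Definable properties are closed under Boolean operations and
quantification. The statement that two given subtuples are equivalent is
definable. Unless we say otherwise, the tuples below have length at most
$r+t^3+2t$, which is less than $K$.

A partition of $V(G)\cup V(G')$ into connected \emph{blocks} is
\emph{definable} if the relation of lying in the same block is definable.
We denote the block of $u$ by $B(u)$. For blocks $B$ and $B'$ we write
$(\bar a,B)\equiv(\bar a',B')$ if $\bar au\equiv\bar a'u'$ for some
$u\in B$ and $u'\in B'$. By Property~2, every $u\in B$ then has such a
$u'\in B'$, and so this is an equivalence relation. We call the class of
$(\bar a,B)$ the \emph{type of $B$ over $\bar a$}, or just the \emph{type
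of $B$} when $\bar a$ is empty.

Small numbers are preserved by $\equiv$. Suppose that
$\bar a\equiv\bar a'$ and that exactly $m\le t$ blocks have a given type
over $\bar a$. Then exactly $m$ blocks have this type over $\bar a'$. To
see this, apply Property~2 to representatives of $m$ such blocks in one
direction, and of $m+1$ such blocks in the other. The same holds for
vertices in place of blocks. We now introduce partitions within whose
blocks large numbers are preserved too.

\begin{definition}
A definable partition is \emph{tame} if, whenever $|\bar p|\le r$ and
$(\bar p,B)\equiv(\bar p',B')$, there is a bijection $f:B\to B'$ with
$\bar pv\equiv\bar p'f(v)$ for all $v\in B$.
\end{definition}

The partition into singletons is tame. Fix a tame partition. An
\emph{arc} is an ordered pair $(u,v)$ of adjacent vertices in different
blocks; $u$ is its tail and $v$ its head. Let $e$ be a type of arcs. A
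block $B$ is \emph{$e$-attached} to $v$ if some arc of type $e$ goes from
$B$ to $v$. We call $e$
\begin{itemize}
\item \emph{narrow} if every vertex is the tail of at most $t$ arcs of
type $e$;
\item \emph{balanced} if, whenever $|\bar p|\le r$ and
$\bar pv\equiv\bar p'v'$, each type occurs over $\bar pv$ among the
blocks $e$-attached to $v$ exactly as often as it occurs over $\bar p'v'$
among the blocks $e$-attached to $v'$.
\end{itemize}

\begin{lemma}\label{lem:merge}
Let $e$ be narrow and balanced. Merging the blocks along all arcs of type
$e$ produces a tame partition.
\end{lemma}

\begin{proof}
The new blocks are connected. Let $\bar pu\equiv\bar p'u'$ with
$|\bar p|\le r$, and let $C$ and $C'$ be the new blocks of $u$ and $u'$.
Every $w\in C$ is reached from $u$ by steps, each of which stays in an
old block or traverses an arc of type $e$ in either direction. We can
copy these steps one at a time by Property~2, forgetting the previous
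vertex after each step. This gives a $w'\in C'$ with
$\bar pw\equiv\bar p'w'$. The case $\bar p=w$ shows that the new
partition is definable.

For a type $\alpha$, let $n_\alpha$ be the number of old blocks in $C$ of
type $\alpha$ over $\bar p$. Define $n'_\alpha$ in the same way from $C'$
and $\bar p'$. We have just seen that $n_\alpha>0$ if and only if
$n'_\alpha>0$. It suffices to prove $n_\alpha=n'_\alpha$, since we can
then match old blocks of equal type and use their tameness.

Take an arc $(x_0,y_0)$ of type $e$ in $C$. Let $\alpha$ and $\beta$ be
the types of $B(x_0)$ and $B(y_0)$ over $\bar p$, and let $\varepsilon$
be the type of $B(x_0)$ over $\bar py_0$. Call $(B,y)$ a \emph{link} if
$B$ has type $\varepsilon$ over $\bar py$. In this case $B$ is
$e$-attached to $y$, and $B$ and $B(y)$ have types $\alpha$ and $\beta$
over $\bar p$. Links over $\bar p'$ are defined in the same way. We count
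links from both ends.

Since $e$ is balanced, the number of links with a given second entry $y$
depends only on the type of $\bar py$. By tameness, the number $b$ of
links whose second entry lies in a given block of type $\beta$ is
therefore the same for all such blocks, over $\bar p$ and over $\bar p'$.

Next, if $(x,y)$ has type $e$, let $\mu$ be the number of arcs of type
$e$ from $B(x)$ to $y$. Tameness with the single parameter $y$ shows that
$\mu$ depends only on $e$. Since $e$ is narrow, the number of vertices
$y$ such that $(x,y)$ has type $e$ and $(B(x),y)$ is a link depends only
on the type of $\bar px$. Sum this number over all $x$ in a block of type
$\alpha$ and divide by $\mu$. By tameness again, the number $a$ of links
with a given first entry of type $\alpha$ is the same for all such
blocks, over $\bar p$ and over $\bar p'$.

Thus $a,b>0$ and
$$
a\,n_\alpha=b\,n_\beta,\qquad a\,n'_\alpha=b\,n'_\beta .
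$$
The arcs of type $e$ connect all old blocks in $C$. Hence
$n'_\alpha/n_\alpha$ has the same value $\lambda$ for all types $\alpha$
that occur. Old blocks of equal type have equal size, so
$|C'|=\lambda|C|$.

Finally, run the same argument with $u$ and $u'$ in place of $\bar p$ and
$\bar p'$. Over $u$, the block $B(u)$ is the only one of its type, and so
is $B(u')$ over $u'$. The ratio in this run is therefore $1$, which gives
$|C'|=|C|$. It follows that $\lambda=1$.
\end{proof}

The value of $r$ is the same before and after the merge. This is why the
lemma can be applied any number of times.

Let $B_1,B_2$ be blocks of a tame partition that lie in the same graph
and have fewer than $t$ neighbors. We call them \emph{twins} if
$\Gamma(B_1)=\Gamma(B_2)$ and $(\bar x,B_1)\equiv(\bar x,B_2)$, where
$\bar x$ enumerates this neighborhood. This is an equivalence relation,
and ``$B(u)$ and $B(v)$ are twins'' is a definable property of the pair
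$(u,v)$.

\begin{lemma}\label{lem:twins}
Let $B$ be a block of a tame partition, let $\bar x$ enumerate
$\Gamma(B)$, and suppose that $|\bar x|<t$.
\begin{enumerate}
\item If $(\bar x,B)\equiv(\bar x',B')$, then $\bar x'$ enumerates
$\Gamma(B')$ and $\flap B\sim_k\flap{B'}$, where the colors of $x_i$ and
$x'_i$ are identified.
\item If $B$ lies in $G$ and its twin class has more than $t$ members,
then these members are pairwise similar.
\item If $B'$ has the same type as $B$, then the twin classes of $B$ and
$B'$ have the same size.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first assertion holds because enumerating $\Gamma(B(u))$ is a
definable property. In the bijective game Duplicator maintains
$(\bar x\bar a,B)\equiv(\bar x'\bar a',B')$ for the pebbled tuples
$\bar a$ and $\bar a'$. Since $|\bar x\bar a|\le r$, tameness supplies
her next bijection.

2. By Item 1, twins are $k$-similar. So the twin class lies in a bundle,
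and Lemma \ref{lem:bundle} applies.

3. Every type occurs in $G$, so we may assume that $B$ lies in $G$. By
Item 2, its twin class has size $m\le\max\{s(G),t\}\le K-1$. Choose
$u\in B$ and $u'\in B'$ with $u\equiv u'$. For every $j\le K$, the
following is a definable property of $u$: there is a $j$-tuple starting
with $u$ whose entries lie in distinct blocks that are pairwise twins.
Apply this with $j=m$ and $j=m+1$. This is the one place where tuples of
length up to $K$ are used.
\end{proof}

\begin{lemma}\label{lem:comp}
The partition of $V(G)\cup V(G')$ into connected components is tame.
\end{lemma}

\begin{proof}
Take a tame partition with the fewest blocks, and suppose that it has an
arc. By Lemma \ref{lem:merge}, no type of arcs is both narrow and
balanced. We derive a contradiction in three steps.

\smallskip
{\it Step 1: The most numerous blocks have few neighbors.}
Every arc has a narrow type in at least one of its two directions.
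Indeed, suppose that neither $e$ nor its reverse is narrow. Being the
tail, or the head, of more than $t$ arcs of type $e$ is definable. So the
edges of $G$ underlying these arcs form a subgraph of minimum degree
greater than $t$, contrary to Proposition \ref{prop:dense}.

Let $N(\tau)$ be the number of blocks of type $\tau$ in $G$. Consider a
narrow type $e$, going from blocks of type $\tau_1$ to blocks of type
$\tau_2$. All its heads have the same type. If at most $t$ blocks were
$e$-attached to one of them, $e$ would be balanced, because small numbers
are preserved. Hence
\begin{equation}\label{eq:many}
\text{every head of a narrow type $e$ has more than $t$ $e$-attached
blocks.}
\end{equation}
Apply Lemma \ref{lem:inc} to the set $H_e$ of these heads in $G$ and to
the blocks of type $\tau_1$ in $G$. There are more than $t|H_e|$ incident
pairs, so $N(\tau_1)>|H_e|$. Every block of type $\tau_2$ contains a head
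of $e$, and therefore $N(\tau_1)>N(\tau_2)$.

Among the types of blocks with nonempty neighborhood, choose $\tau$ with
$N(\tau)$ maximum. No arc of narrow type enters a block of type $\tau$.
So every arc leaving such a block has narrow type and ends in a block of
another type. Let $\mathcal B$ be the family of blocks of type $\tau$ in
$G$, and let $H$ be the union of their neighborhoods. By (\ref{eq:many}),
each vertex of $H$ is adjacent to more than $t$ members of $\mathcal B$.
Lemma \ref{lem:inc} now gives $|\mathcal B|>|H|$, and then shows that
some member of $\mathcal B$ has fewer than $t$ neighbors. This property
is definable, so all blocks of type $\tau$ in both graphs have it.

\smallskip
{\it Step 2: Choice of a type of arcs.}
For a vertex $v$ of either graph, let $X(v)$ be the union of the
neighborhoods of the blocks of type $\tau$ adjacent to $v$. By Lemma
\ref{lem:hub}, there is a $v_0\in H$ with $|X(v_0)|\le t^3$. Let $e$ be
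the type of an arc from a member of $\mathcal B$ to $v_0$. By Step~1, $e$
is narrow. It remains to show that $e$ is balanced.

\smallskip
{\it Step 3: The type $e$ is balanced.}
Let $\bar pv\equiv\bar p'v'$ with $|\bar p|\le r$. We may assume that
$\bar pv$ lies in $G$, because every type occurs there. We may also
assume that $v\equiv v_0$, since otherwise no block is $e$-attached to
$v$ or to $v'$. The relation $x\in X(v)$ is definable, so $|X(v)|\le t^3$.
Appending suitable enumerations of $X(v)$ and $X(v')$, we extend
$\bar pv$ and $\bar p'v'$ to tuples $\bar a\equiv\bar a'$.

Types over $\bar a$ refine types over $\bar pv$, and the same types of
blocks occur over $\bar a$ and over $\bar a'$. So let $B$ be $e$-attached
to $v$, let $q$ be its type over $\bar a$, and let $B'$ have type $q$
over $\bar a'$. It suffices to show that the numbers of blocks of type
$q$ over $\bar a$ and over $\bar a'$ are equal. This is clear if the
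first number is at most $t$. Assume that it is larger.

All vertices of $\Gamma(B)$ are entries of $\bar a$. Hence the blocks of
type $q$ over $\bar a$ are twins of $B$, and those over $\bar a'$ are
twins of $B'$. Call a block \emph{free} if it contains no entry of the
tuple in question. A block that is not free is the only one of its type
over that tuple. So all blocks of type $q$ are free.

Conversely, the twins of $B$ are pairwise similar by Lemma
\ref{lem:twins}.2. Any free twin can thus be exchanged with $B$ by an
automorphism of $G$ that fixes $\bar a$, and so it has type $q$. The
statement ``every free twin of $B(u)$ has type $q$ over $\bar a$'' is a
definable property of $\bar au$. It therefore holds for $B'$ and
$\bar a'$ as well.

On both sides, then, the blocks of type $q$ are exactly the free twins.
The two twin classes have the same size by Lemma \ref{lem:twins}.3. They
also have the same number of members that are not free, since $q$
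determines which entries lie in twins and which entries share a block.
Hence they have the same number of free members.
\end{proof}

\begin{theorem}\label{thm:main}
There is a function $d(h)=O(h^{18})$ such that every graph $G$ with no
subdivision of $K_h$ satisfies
$$
\max\{s(G)+1,\;\Wc(G)\}\;\le\;\W(G)\;\le\;\max\{s(G)+1,\;\Wc(G)+d(h)\}.
$$
In particular, $\W(G)\le\Wc(G)+d(h)$ if $G$ is asymmetric.
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{prop:lower}. Put
$d(h)=2t^3+1$, so that the right hand side equals $K$. Let Duplicator win
the $K$-pebble game on $G$ and $G'$.

By Lemma \ref{lem:comp}, the components form a tame partition. Their
neighborhoods are empty, so two components of one graph are twins exactly
when they have the same type. Each type occurs in both graphs, and by
Lemma \ref{lem:twins}.3 it occurs equally often in them. Match the
components of $G$ with components of $G'$ of the same type. Matched
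components are $\sim_k$-equivalent by Lemma \ref{lem:twins}.1. Playing in
each matched pair separately, Duplicator wins the bijective $k$-pebble
game on $G$ and $G'$. Since $k\ge\Wc(G)$, we conclude that $G'\cong G$.
Proposition \ref{prop:games} gives $\W(G)\le K$.
\end{proof}

\section{Application to graphs with an excluded minor}\label{s:minor}

\begin{proposition}[Grohe \cite{Gro12,Gro17}]\label{prop:grohe}
For every $h\ge3$ there is a constant $w(h)\ge2$ such that
$\Wc(G)\le w(h)$ for all graphs $G$ with no minor $K_h$.
\end{proposition}

The version for colored graphs follows from the uncolored one. Number the
sets of colors that occur in $G$ by $1,2,\ldots$, and attach pendant
paths of lengths $1$, $2$, and $i+2$ to each vertex whose color set has
number $i$. This creates no minor $K_h$ and preserves $\sim_{w(h)}$. The
colored graph can be recovered, since its vertices are those of degree at
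least $3$.

A graph with no minor $K_h$ has no subdivision of $K_h$. So Theorem
\ref{thm:main} yields the following, with $c(h)=w(h)+d(h)$.

\begin{theorem}\label{thm:minor}
For every $h$ there is a constant $c(h)$ such that every graph $G$ with
no minor $K_h$ satisfies
$$
s(G)+1\;\le\;\W(G)\;\le\;\max\{s(G)+1,\;c(h)\}.
$$
In particular, $\W(G)=s(G)+1$ whenever $\W(G)>c(h)$.
\end{theorem}

\begin{remark}
If $h^2$ flaps have a common neighborhood of size at least $h$, they
yield a subdivision of $K_h$. So if $s(G)\ge h^2$, we can find $s(G)$ by
running through the sets $X$ with $|X|<h$ and testing the $X$-flaps for
similarity. By Proposition \ref{prop:grohe}, each test takes polynomial
time. Thus, for fixed $h$, a polynomial time algorithm computes $\W(G)$
exactly or certifies that it is at most $c(h)$.
\end{remark}

Let LFP denote least fixed point logic, without counting and without a
built-in order.

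\begin{theorem}\label{thm:lfp}
For all $h$ and $s$ there is an LFP formula that, on every graph $G$ with
no minor $K_h$ and with $s(G)\le s$, defines a total preorder whose
classes are the orbits of the automorphism group. In particular, on
asymmetric graphs with no minor $K_h$, LFP defines a linear order and
expresses exactly the polynomial time properties.
\end{theorem}

\begin{proof}
Let $G_u$ be $G$ with the vertex $u$ given a new color. Then
$s(G_u)\le s$, so $\W(G_u)\le\ell$, where $\ell=\max\{s+1,c(h)\}$.
Suppose that $u$ and $v$ have the same type in the $(\ell+1)$-pebble game
on $G$. Leaving one pair of pebbles on $u$ and $v$, Duplicator wins the
$\ell$-pebble game on $G_u$ and $G_v$. Hence $G_u\cong G_v$. So the
$(\ell+1)$-pebble types of vertices are exactly the orbits.

For each fixed number of pebbles, one LFP formula linearly orders the
types in all finite structures \cite{AVi,DLW}. This proves the first
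claim. The second follows from the theorem of Immerman \cite{Imm} and
Vardi \cite{Var} that LFP captures polynomial time on ordered structures.
\end{proof}

Tor\'an and W\"orz \cite{TWo} prove that, if two graphs of order $n$ are
distinguished with $K$ first order variables, then the standard
propositional formula asserting their isomorphism has a resolution
refutation of size $n^{O(K)}$. Together with Theorem \ref{thm:minor} this
gives the next statement.

\begin{corollary}
Fix $h$ and $s$. Let $G$ have no minor $K_h$ and $s(G)\le s$, and let
$G'$ be any non-isomorphic graph of the same order. Then the isomorphism
formula for $G$ and $G'$ has a resolution refutation of polynomial size.
\end{corollary}

We turn to the depth. The next bound comes from a small change to the
separator strategy of \cite{Ver05}: after Spoiler has paid for many
similar flaps, he continues in one of them.

\begin{proposition}\label{prop:depth}
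If $G$ has order $n$ and no minor $K_h$, then
$$
s(G)+1\le\D(G)\le s(G)+O(h^{3/2}\sqrt n).
$$
\end{proposition}

\begin{proof}
The lower bound follows from Proposition \ref{prop:lower}. For the upper
bound we count the rounds in which Spoiler, with unlimited pebbles, wins
against an arbitrary $G'\not\cong G$. We use \cite[Lemma 3.1]{Ver05}:
suppose that $Y$ and $Y'$ are corresponding pebbled sets, and that two
pebbled vertices lie in one $Y$-flap $F$ while their partners lie in
different $Y'$-flaps; then Spoiler wins in $\lceil\log_2|F|\rceil$ more
rounds.

A phase starts with a $Y$-flap $F$ in one of the two graphs, a $Y'$-flap
$F'$ in the other, and a pair of pebbles on $u\in F$ and $u'\in F'$. The
flaps are colored by adjacency to $Y$ and $Y'$. So colored, they are not
isomorphic, $F$ has no minor $K_h$, and $s(F)\le s(G)$.

Spoiler pebbles a set $S\subseteq F$ that contains $u$, has size
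$O(h^{3/2}\sqrt{|F|})$, and leaves flaps of at most $|F|/2$ vertices
\cite{AST}. By the quoted lemma we may assume that the reply $S'$ lies in
$F'$. Color the $S$-flaps of $F$ and the $S'$-flaps of $F'$ by adjacency
to these sets as well. Some colored graph $E$ occurs $m$ times among the
former and $m'\ne m$ times among the latter, and $m\le s(G)$.

On the side with more copies of $E$, Spoiler pebbles $\min\{m,m'\}+1$ of
them, each at a vertex adjacent to $S$ or $S'$. This forces the replies
to stay in $F'\setminus S'$ or $F\setminus S$. If two replies lie in the
same copy of $E$, the quoted lemma applies. Otherwise some reply lies in
a flap not isomorphic to $E$, and the next phase is played on this flap
and the corresponding copy of $E$. If $m\ge1$, the copy of $E$ takes the
role of $F$. If $m=0$, the other flap does. In both cases the new $F$ is
isomorphic to an $S$-flap of the old one and has at most
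$|F|/\max\{m,2\}$ vertices.

The first phase is reached by the same step with $S=\emptyset$, applied
to the whole graphs. There are $O(\log n)$ phases, and their separators
take $O(h^{3/2}\sqrt n)$ rounds in total. The values of $m$ satisfy
$\prod\max\{m,2\}\le2n$. The largest of them is at most $s(G)$, and the
others sum to $O(\sqrt n)$.
\end{proof}

\section{Graphs with no excluded subdivision}\label{s:limit}

\begin{theorem}\label{thm:limit}
Let $\mathcal C$ be a class of uncolored graphs closed under taking
subgraphs and subdividing edges. The following are equivalent.
\begin{enumerate}
\item For some $h$, no graph in $\mathcal C$ contains a subdivision of
$K_h$.
\item $\W(G)=\max\{s(G)+1,\Wc(G)\}+O(1)$ on $\mathcal C$.
\item $\W(G)$ is bounded on $\mathcal C$ by a function of $s(G)$ and
$\Wc(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 implies Item 2 by Theorem \ref{thm:main}, and Item 2 implies
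Item~3. Suppose that Item 1 fails. Let $H^{(\ell)}$ denote the graph $H$
with every edge replaced by a path of length $\ell$. For every $H$, the
class $\mathcal C$ then contains $H^{(\ell)}$ for all large $\ell$.

Fix $q$. Almost all graphs satisfy the extension axioms with $2q$
variables, so Duplicator wins the $2q$-pebble game on any two of them
\cite{Fag}. Almost all graphs also have minimum degree at least $3$, and
color refinement gives all their vertices distinct colors \cite{BES}.
Take two graphs $H$ and $H'$ of different orders with these properties,
and let $G=H^{(\ell)}\in\mathcal C$.

Color refinement on $G$ recognizes the vertices of $H$ by their degrees
and simulates color refinement on $H$ along the paths. It then separates
the inner vertices of the paths too. Hence $G$ is asymmetric, $s(G)=1$,
and $\Wc(G)\le2$ \cite{ILa}.

On the other hand, a vertex of $G$ is specified by at most two vertices
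of $H$ and a position on a path. So Duplicator's strategy on $H$ and $H'$
wins the $q$-pebble game on $G$ and $H'^{(\ell)}$. Thus $\W(G)>q$, and
Item~3 fails.
\end{proof}

\begin{remark}
The graphs $H^{(\ell)}$ with $\ell\ge|V(H)|$ form a class of bounded
expansion. Theorem \ref{thm:main} therefore does not extend to classes of
bounded expansion.
\end{remark}

\end{document}
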